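\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\codim}{codim}

\title{Generalized complex twistor spaces over non-affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torsion-free connection defines a generalized almost complex structure on the bundle of generalized complex structures over a manifold. In dimension at least four, Davidov and Mushkarov showed that it is integrable only for flat connections. We solve the integrability problem for an arbitrary horizontal distribution and an arbitrary twisting $3$-form, and give a topological criterion for the existence of a solution. We also construct an integrable structure of twistor type over every manifold of dimension $2$, $4$ or $6$.

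\vspace{0.1cm}\noindent 2020 {\it Mathematics Subject Classification} 53D18, 53C28.

\vspace{0.1cm}\noindent {\it Key words: generalized complex structures, twistor spaces, $h$-principle, T-duality}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, founded by N. Hitchin \cite{Hit} and M. Gualtieri \cite{Gu}, treats complex and symplectic structures as two cases of one notion. A generalized almost complex structure on a manifold $N$ is an orthogonal complex structure on $\T N=TN\oplus T^*N$, the metric being $\la X+\xi,Y+\eta\ra=\frac12(\xi(Y)+\eta(X))$. It is integrable if its $+i$-eigenbundle is closed under the Courant bracket, which may be twisted by a closed $3$-form.

The twistor construction of M. Atiyah, N. Hitchin and I. Singer \cite{AHS}, developed in higher dimensions by N. O'Brian and J. Rawnsley \cite{OR} among others, was carried over to this setting by J. Davidov and O. Mushkarov \cite{DM}. For a $2n$-manifold $M$ they considered the bundle $\G$ of generalized complex structures on the tangent spaces which induce the canonical orientation of $\T M$. A linear connection gives two generalized almost complex structures $\J_1,\J_2$ on $\G$. For torsion-free connections they proved that $\J_2$ is never integrable, that $\J_1$ is integrable if $n=1$, and that for $n\ge2$ it is integrable exactly when the connection is flat. So in dimension at least four the base has to be an affine manifold. Later authors obtained non-flat examples on other twistor spaces, defined by a hyper-K\"ahler structure (A. Bredthauer \cite{Br}, R. Glover and J. Sawon \cite{GS}), a generalized quaternionic structure (R. Pantilie \cite{Pa}), a Riemannian metric (G. Deschamps \cite{De}) or a generalized metric (J. Davidov \cite{Da}). For $\G$ itself we know of no result beyond \cite{DM}.

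In this paper we ask over which manifolds $\G$ has an integrable structure of twistor type. There is no loss in taking $M$ oriented (see Section 3). The definition of $\J_1$ and $\J_2$ uses only a horizontal distribution on $\G$, and we first allow this distribution to be arbitrary and the bracket to be twisted. Theorem~\ref{T1} states that, for $n\ge2$, the structure $\J_1$ is integrable if and only if it comes from a flat torsion-free connection on the \emph{complexification} of $\T M$. Such connections are much more common than real ones, and Theorem~\ref{T2} determines exactly when they exist. In the untwisted case the condition is that the complex vector bundle $TM\otimes\C$ admit a flat connection. It holds for all even-dimensional spheres, and a closed oriented $4$-manifold satisfies it if and only if its signature is zero.

We then keep only the two characteristic properties of $\J_1$: it is the standard complex structure along the fibres, and at a point $J\in\G$ it projects to $J$. We call such structures twistorial. Theorem~\ref{T3} states that $\G$ has an integrable twistorial structure for \emph{every} manifold of dimension $2$, $4$ or $6$, and for the product of any manifold with a sphere or torus of sufficiently large dimension and suitable parity. Over $\C P^2$, for instance, such a structure exists although no horizontal distribution produces one. We do not decide whether every even-dimensional manifold of dimension at least $8$ has this property.

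The existence proofs combine two known ideas. One is M. Gromov's construction of totally real immersions by convex integration \cite{Gr}. The other is non-abelian T-duality \cite{dOQ}, viewed as a reduction of Courant algebroids and Dirac structures in the spirit of \cite{BCG,CG,Se}.

\section{Generalized complex structures and isotropic subspaces}

Let $V$ be an oriented real vector space of dimension $2n$. Put $W=V_\C\oplus V_\C^*$ and let $\rho:W\to V_\C$ be the projection. We use the complex bilinear metric $\la\,,\ra$ to identify $W$ with $W^*$ and $\mathfrak{so}(W)$ with $\Lambda^2W^*$. If $\ell\subset W$ is maximal isotropic, then $\rho(\ell)$ is the annihilator of $\ell\cap V^*_\C$. The complex manifold of such subspaces has two components, distinguished by the parity of $\dim(\ell\cap V_\C^*)$. Let $Q$ be the one on which this parity is that of $n$. We have $T^{1,0}_\ell Q=\Lambda^2\ell^*$, and the holomorphic vector field generated by $r\in\mathfrak{so}(W)$ is $\ell\mapsto r|_\ell$. The letter $\ell$ will also denote the tautological bundle.

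A generalized complex structure $J$ on $V$ is determined by its $+i$-eigenspace $\ell_J$, which can be any maximal isotropic subspace transversal to its conjugate. The $J$-invariant maximal positive definite subspaces of $V\oplus V^*$ form a connected set, are oriented by $J$, and project isomorphically onto $V$. Thus $J$ orients $V$. The structures inducing the canonical orientation of $V\oplus V^*$ form a copy of $SO(2n,2n)/U(n,n)$, whose two components correspond to the two orientations of $V$. Let $G$ be the component of the given orientation. It contains the structures induced by positively oriented complex structures on $V$, for which $\dim(\ell_J\cap V_\C^*)=n$. Hence $J\mapsto\ell_J$ identifies $G$ with a connected open subset of $Q$.

A tangent vector $U$ of $G$ at $J$ is a skew-symmetric endomorphism anti-commuting with $J$, and the complex structure on $G$ used in \cite{DM} is $\K U=J\circ U$. If $\K U=iU$, then $U\ell_J=0$. Differentiating $JA=iA$, we see that $\ell_J$ is stationary along $U$. So the $+i$-eigenbundle of $\K$ is $T^{0,1}Q$. Types of vectors and forms will always refer to the complex structure of $Q$.

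\begin{lemma}\label{alg}
Let $n\ge2$ and $r\in\Lambda^2W^*$.
\begin{enumerate}
\item[$(i)$] A $2$-form or a $3$-form on $W$ that vanishes on all $\ell\in Q$ is zero.
\item[$(ii)$] If $0\ne\alpha\in V_\C^*$ and $r$ vanishes on all $\ell\in Q$ containing $\alpha$, then $\alpha\wedge r=0$.
\item[$(iii)$] If $X,Y\in V_\C$ and $r$ vanishes on all $\ell\in Q$ with $X,Y\in\rho(\ell)$, then $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every isotropic subspace of dimension at most $3<2n$ lies in some $\ell\in Q$. For $2k<m$ the $SO(m,\C)$-module $\Lambda^k\C^m$ is irreducible, so it is spanned by the $k$-vectors of isotropic $k$-planes. This proves $(i)$.

In $(ii)$, $r(\alpha,A)=0$ for all null vectors $A\in\alpha^\perp$, and these span $\alpha^\perp$. So $r$ descends to $\alpha^\perp/\C\alpha$, which has dimension at least $6$, and vanishes there on all isotropic planes. Thus $r|_{\alpha^\perp}=0$, that is, $\alpha\wedge r=0$.

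If $n$ is even, then $\rho(\ell)=V_\C$ on a non-empty open subset of $Q$, and $(iii)$ follows from the identity theorem and $(i)$. Let $n$ be odd and let $\alpha\neq0$ annihilate $X$ and $Y$. The manifold $Q_\alpha=\{\ell\in Q:\alpha\in\ell\}$ is connected, and $\rho(\ell)=\ker\alpha$ on a non-empty open subset of it. Hence $r$ vanishes on all $\ell\in Q_\alpha$ and $\alpha\wedge r=0$. There are $2n-2\ge4$ independent such $\alpha$, so $r=0$.
\end{proof}

The next lemma is an instance of the rigidity of flag domains with many compact cycles; compare \cite{Hu}. We give a direct proof.

\begin{lemma}\label{ext}
Let $n\ge2$ and let $\mathbb E$ be a holomorphic vector bundle on $Q$. Every holomorphic section of $\mathbb E$ over $G$ extends to $Q$.
\end{lemma}

\begin{proof}
A line in $Q$ is the set of all $\ell\in Q$ containing a given isotropic subspace of dimension $2n-2$. Take $J\in G$ and a $J$-invariant positive definite $4$-plane. Varying $J$ on this plane over the $2$-sphere of orthogonal complex structures with the same orientation, we get a line $C\subset G$ through $\ell_J$.

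Choose a standard affine chart $\Lambda^2\C^{2n}\subset Q$ containing $\ell_J$. Its complement $\Delta$ is an irreducible ample divisor. The lines meeting the chart are the closures of the affine lines whose direction $\zeta$ has rank two, and they have intersection number one with $\Delta$. Since $\mathbb E$ is a subbundle of a sum of copies of some $\OO(k\Delta)$, it suffices to extend a section of $\OO(k\Delta)$. This is a meromorphic function $s$ on $G$ with poles of order at most $k$ along $\Delta$.

All lines close to $C$ lie in $G$, and on them $s$ is a polynomial of degree at most $k$. Thus $\partial_\zeta^{k+1}s=0$ near $\ell_J$ for all $\zeta$ in a non-empty open subset of the cone of $2$-vectors of rank two. This cone is irreducible and spans $\Lambda^2\C^{2n}$, so the subset contains a basis. Therefore $s$ is a polynomial near $\ell_J$, and, $G$ being connected, it is the restriction of a rational function on $Q$ with poles only along $\Delta$. The order of the pole is at most $k$, because $\Delta$ is irreducible and meets $C\subset G$.
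\end{proof}

\begin{lemma}\label{poly}
Let $n\ge2$ and let $\Gamma$ be a holomorphic section of $\mathrm{Hom}(\ell,\Lambda^2\ell^*)$ over $G$ that vanishes on $\ell\cap V_\C^*$ at every point. Then there is a unique $\omega\in V_\C^*\otimes\mathfrak{so}(W)$ such that $\Gamma_\ell(A)=\omega(\rho A)|_\ell$ for $A\in\ell\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ext}, $\Gamma$ extends to $Q$. The bundle $\ell^*\otimes\Lambda^2\ell^*$ is the sum of two irreducible homogeneous bundles, $\Lambda^3\ell^*$ and the kernel of skew-symmetrization. The corresponding summands of $W^*\otimes\Lambda^2W^*$ restrict to non-zero modules of sections of these bundles. By the Borel--Weil theorem \cite{Bo}, the sections of an irreducible homogeneous bundle form an irreducible module or vanish. Hence $\Gamma$ is the restriction of a linear map $\gamma:W\to\Lambda^2W^*$.

The pairs $([\alpha],\ell)$ with $\alpha\in V^*_\C$, $\ell\in Q_\alpha$ form a connected complex manifold, and $\gamma(\alpha)|_\ell=0$ on its non-empty open subset where $\ell\in G$. So this holds everywhere, and $\alpha\wedge\gamma(\alpha)=0$ for all $\alpha\in V_\C^*$ by Lemma~\ref{alg}$(ii)$.

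For a basis $\{\alpha_i\}$ of $V_\C^*$ write $\gamma(\alpha_i)=\alpha_i\wedge e_i$. Polarization gives $\alpha_i\wedge\alpha_j\wedge(e_i-e_j)=0$, so $e_i-e_j=a_{ij}\alpha_i-a_{ji}\alpha_j$ for $i\neq j$. Summing cyclically over distinct $i,j,k$, we get $a_{ij}=a_{ik}=:a_i$. Thus $e=e_i-a_i\alpha_i$ is independent of $i$, and $\gamma(\alpha)=\alpha\wedge e$ on $V_\C^*$. The map $A\mapsto\gamma(A)-A\wedge e$ vanishes on $V_\C^*$, so it equals $\omega\circ\rho$ for some $\omega$. It still restricts to $\Gamma$, since $(A\wedge e)|_\ell=0$ for $A\in\ell$. Uniqueness follows from the identity theorem and Lemma~\ref{alg}$(iii)$.
\end{proof}

\section{Twistorial structures}

On a manifold with a closed $3$-form $H$ we use the bracket
$$
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\imath_Yd\xi+H(X,Y,\cdot),
$$
which agrees with the twisted Courant bracket on sections of an isotropic subbundle. It satisfies
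\begin{equation}\label{leib}
[fa,gb]=fg[a,b]+f(\rho(a)g)\,b-g(\rho(b)f)\,a+2g\la a,b\ra\,df .
\end{equation}
On a maximal isotropic subbundle $L$ the expression $\mathcal C(a,b,c)=\la[a,b],c\ra$ is a skew-symmetric tensor, and $L$ is involutive if and only if $\mathcal C=0$ \cite{Gu}.

Let $M$ be a connected oriented $2n$-manifold with a closed $3$-form $H$. Denote by $\pi:\G\to M$ the bundle whose fibre at $p$ is the manifold $G$ of the space $T_pM$. The bracket on $\G$ is twisted by $\pi^*H$. By Section 2, the twistor space defined in \cite{DM} for an arbitrary manifold, orientable or not, is the bundle $\G$ over its canonically oriented orientation cover (taken componentwise). So our convention loses nothing. Note that $\G$ is open in the bundle $\Q\to M$ of all maximal isotropic subspaces of $\T^\C M=\T M\otimes\C$.

Let $\V\subset T\G$ be the vertical bundle. Its orthogonal space in $\T\G$ is $\V^\perp=T\G\oplus\pi^*T^*M$. The map $\pi_*:\V^\perp\to\T M$, $Y+\pi^*\xi\mapsto\pi_*Y+\xi$, preserves the metric and has kernel $\V$.

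\vspace{0.1cm}\noindent{\bf Definition.} A generalized almost complex structure $\J$ on $\G$ is {\it twistorial} if $\J=\K$ on $\V$ and $\pi_*\circ\J=J\circ\pi_*$ on $\V_J^\perp$ for all $J\in\G$. If this holds with $-\K$ in place of $\K$, we call $\J$ {\it anti-twistorial}.

\begin{lemma}\label{tw}
Let $L\subset\T^\C\G$ be a maximal isotropic subbundle with $L\cap\V_\C=\V^{0,1}$ and $\pi_*(L_J\cap\V_\C^\perp)\supset\ell_J$ for all $J$. Then $L$ is the $+i$-eigenbundle of a twistorial structure.
\end{lemma}

\begin{proof}
An element $x\in L\cap\overline L$ is orthogonal to $\V^{0,1}$ and $\V^{1,0}$, so $x\in\V_\C^\perp$. Its projection is orthogonal to $\ell_J+\overline{\ell_J}$, hence zero. Thus $x\in\V^{0,1}\cap\V^{1,0}=0$, and $L$ defines a generalized almost complex structure. It is twistorial because $\V_\C^\perp$ is spanned by $\V^{0,1}$, lifts of $\ell_J$ to $L$, and their conjugates.
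\end{proof}

Let $\HH$ be any smooth complement of $\V$ in $T\G$. For $A=X+\xi\in\T M$ put $A^h=X^h+\pi^*\xi$, where $X^h$ is the horizontal lift, and identify $\V^*$ with the annihilator of $\HH$. Following \cite{DM}, define $\J_\alpha^\HH$, $\alpha=1,2$, to be $A^h\mapsto(JA)^h$ on horizontal lifts at $J$, and the structure induced by $(-1)^{\alpha+1}\K$ on $\V\oplus\V^*$. Then $\J_1^\HH$ is twistorial and $\J_2^\HH$ is anti-twistorial. The $+i$-eigenbundle of $\J_1^\HH$ is
\begin{equation}\label{L}
L=\ell^h\oplus\V^{0,1}\oplus(\V^*)^{1,0}.
\end{equation}

By a {\it complex connection} we mean a complex linear connection $\nabla$ on $\T^\C M$ preserving $\la\,,\ra$. Its parallel transport need not preserve $\G$, but it acts on $\Q$. We thus get a real horizontal distribution on $\Q$, and hence on the open subset $\G$. Write $\J^\nabla_\alpha$ for the resulting structures. For connections induced from $TM$ they are the structures of \cite{DM}. Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $\nabla$. Its torsion, in the sense of Gualtieri \cite{Gu2}, is the $3$-form on $\T^\C M$ given by
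$$
T(A,B,C)=\la\nabla_{\rho A}B-\nabla_{\rho B}A-[A,B],C\ra+\la\nabla_{\rho C}A,B\ra .
$$
For a $1$-form $\beta$ with values in $2$-forms, let $\Alt\beta(X,Y,Z)$ be the cyclic sum of $\beta(X)(Y,Z)$.

\begin{lemma}\label{tors}
A complex connection is torsion-free if and only if
\begin{equation}\label{Db}
\nabla_X(Y+\eta)=D_XY+\beta(X)(Y,\cdot)+D_X\eta ,
\end{equation}
where $D$ is a torsion-free connection on $T^\C M=TM\otimes\C$ and $\Alt\beta=H$. Such a connection is flat if and only if $D$ is flat and $d^D\beta=0$.
\end{lemma}

\begin{proof}
We have $T(\xi,\eta,\zeta)=0$ and $T(X,\xi,\eta)=\la\nabla_X\xi,\eta\ra$. The latter vanishes exactly when $\nabla$ preserves the $1$-forms, that is, has the form (\ref{Db}) for some $D$ and $\beta$. In that case $2T(X,Y,\eta)=\eta(D_XY-D_YX-[X,Y])$ and $2T(X,Y,Z)=(\Alt\beta-H)(X,Y,Z)$. The curvature of (\ref{Db}) has the components $R^D$ and $d^D\beta$.
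\end{proof}

\begin{prop}\label{nij}
The structure $\J_1^\nabla$ is integrable if and only if
$$
T|_\ell=0\quad\text{and}\quad R(\rho A,\rho B)|_\ell=0
$$
for all $\ell\in\G$ and $A,B\in\ell$.
\end{prop}

\begin{proof}
Fix $p\in M$ and a local frame $e_i=X_i+\xi_i$ of $\T^\C M$ with constant inner products and $\nabla e_i|_p=0$. It trivializes $\Q$. In this trivialization $X^h-X$ is a combination of fixed vector fields on the fibre, whose coefficients are functions on $M$ vanishing at $p$. The bundle (\ref{L}) is spanned by sections of three kinds: $a=\sum f_ie_i^h$, where $(f_i)$ is a holomorphic section of $\ell$ on the model fibre; fields $U$ of type $(0,1)$ on the model fibre; and sections $\varphi$ of $(\V^*)^{1,0}$.

Clearly $[U,U']\in\V^{0,1}$ and $[\varphi,\varphi']=0$. Over $p$ we also have $[U,a]=\sum f_i[U,X_i^h]=0$. By the skew-symmetry of $\mathcal C$, only $\mathcal C(a,b,c)$ and $\mathcal C(a,b,\varphi)$ remain, with $b=\sum g_je_j^h$ and $c$ of the first kind. Over $p$ the functions $f_i,g_j$ have zero horizontal derivatives, and their differentials lie in $(\V^*)^{1,0}$. So (\ref{leib}) gives
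$$
[a,b]\equiv\sum f_ig_j\big([e_i,e_j]^h+[X_i^h,X_j^h]-[X_i,X_j]^h\big)\pmod L .
$$
The vector $[X^h,Y^h]-[X,Y]^h$ is vertical, with $(1,0)$-part $-R(X,Y)|_\ell$. If $A,B,C\in\ell$ are the projections of $a,b,c$, we obtain
$$
\mathcal C(a,b,c)=-T(A,B,C),\qquad \mathcal C(a,b,\varphi)=-\tfrac12\varphi\big(R(\rho A,\rho B)|_\ell\big).\qedhere
$$
\end{proof}

\section{The integrability condition for a horizontal distribution}

\begin{tw}\label{T1}
Let $M$ be an oriented $2n$-manifold with a closed $3$-form $H$.
\begin{enumerate}
\item[$(i)$] If $n=1$, then $\J_1^\nabla$ is integrable for every complex connection $\nabla$.
\item[$(ii)$] Let $n\ge2$ and let $\HH$ be any horizontal distribution on $\G$. Then $\J_1^\HH$ is integrable if and only if $\J_1^\HH=\J_1^\nabla$ for a flat torsion-free complex connection $\nabla$. Distinct complex connections give distinct structures $\J_1^\nabla$.
\item[$(iii)$] No anti-twistorial structure is integrable. In particular, $\J_2^\HH$ never is.
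\end{enumerate}
\end{tw}

\begin{proof}
$(i)$ Here $\dim\ell=2$ and $\dim\rho(\ell)=1$, so the conditions of Proposition~\ref{nij} are empty.

$(ii)$ The conditions of Proposition~\ref{nij} are holomorphic in $\ell$, so they hold on $G$ if and only if they hold on $Q$. By Lemma~\ref{alg}$(i)$ and $(iii)$, $\J_1^\nabla$ is therefore integrable if and only if $T=0$ and $R=0$. It remains to show that an integrable $\J_1^\HH$ comes from a complex connection, and that $\J_1^\nabla$ determines $\nabla$.

Trivialize $\T M$ locally by a frame $\{e_i\}$ with constant inner products. Write $X^h=X+\gamma(X)$ with $\gamma(X)$ vertical, and put
$$
\Gamma(A)=\gamma(\rho A)^{1,0}\in\Lambda^2\ell^*,\qquad A\in\ell .
$$
The bundle (\ref{L}) determines $\Gamma$, since $L\cap\V_\C^\perp=\{A+\Gamma(A):A\in\ell\}\oplus\V^{0,1}$. Conversely, $\Gamma$ determines $L$, which is spanned by $L\cap\V_\C^\perp$ and the $1$-forms orthogonal to it. For the connection $d+\omega$ we have $\Gamma(A)=-\omega(\rho A)|_\ell$. By the uniqueness in Lemma~\ref{poly}, $\J_1^\nabla$ determines $\nabla$.

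Suppose that $L$ is involutive. Let $z^s$ be holomorphic coordinates on the model fibre and let $A=\sum f_ie_i$, with $(f_i)$ a holomorphic section of $\ell$ on that fibre. Write $\Gamma(A)=\sum\Gamma^t\partial/\partial z^t$. Then
$$
\Big[\frac{\partial}{\partial\bar z^s},A+\Gamma(A)\Big]=\sum_t\frac{\partial\Gamma^t}{\partial\bar z^s}\frac{\partial}{\partial z^t}\in L\cap\V^{1,0}=0 .
$$
So $\Gamma$ is holomorphic on each fibre. It vanishes on $\ell\cap\ker\rho$ by definition. Lemma~\ref{poly} gives, at each $p$, a unique $\omega_p$ with $\Gamma(A)=-\omega_p(\rho A)|_\ell$. The form $\omega$ is smooth, since $\omega_p$ is recovered linearly from the values of $\Gamma$ at finitely many fixed points of $G$. Thus $\J_1^\HH=\J_1^{d+\omega}$ locally, and by uniqueness these local connections agree on overlaps.

$(iii)$ The $+i$-eigenbundle $L$ of an anti-twistorial structure contains $\V^{1,0}$, and $\pi_*$ maps the subbundle $L\cap\V_\C^\perp$ onto $\ell$. Let $U$ and $a$ be sections of $\V^{1,0}$ and $L\cap\V_\C^\perp$. In product coordinates one sees that $[U,a]\in\V_\C^\perp$ and that $\pi_*[U,a]$ is the derivative along $U$ of the vector-valued function $\pi_*a$ on the fibre. If $L$ were involutive, this derivative would always lie in $\ell$. Then $U$ would be zero in $T^{1,0}_\ell Q\subset\mathrm{Hom}(\ell,W/\ell)$, which is absurd since $\dim Q>0$.
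\end{proof}

\noindent{\bf Remark.} Let $H=0$ and $n\geq 2$. By Lemma~\ref{tors}, an arbitrary linear connection on $M$ gives an integrable $\J_1$ if and only if both its torsion and its curvature vanish. So the hypothesis on the torsion in \cite{DM} is a consequence of integrability.

\section{Existence of integrable structures}

We use Gromov's theorem on ample relations (\cite[2.4.3]{Gr}, \cite[Chapter 18]{EM}). A principal subspace of a bundle of $1$-jets is obtained by fixing a point, the value of the section, and its derivative along a hyperplane. An open set of $1$-jets is ample if, in each principal subspace, every component of its intersection with that subspace has the whole subspace as convex hull. The theorem says that if an open ample set admits a continuous section over the base, then it contains the $1$-jet of a smooth section. The following is a variant of Gromov's application to totally real immersions.

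\begin{lemma}\label{hp}
Let $\mathbb F\to M$ be a complex vector bundle with a connection $D$, let $\theta$ be an $\mathbb F$-valued $1$-form, and let $\mathbb A\to\mathrm{End}\,\mathbb F$ be a homomorphism of complex vector bundles. Suppose that, for some section $f_0$ of $\mathbb F$, the map $\mathbb A\to\mathbb F$, $\xi\mapsto\xi f_0$, is injective with cokernel isomorphic to $T^\C M$. Then $\mathbb F$ has a section $f$ such that
$$
T^\C M\oplus\mathbb A\to\mathbb F,\qquad (X,\xi)\mapsto\theta(X)+D_Xf-\xi f,
$$
is an isomorphism.
\end{lemma}

\begin{proof}
The $1$-jets for which this map is invertible form an open set, and by hypothesis this set has a continuous section lying over $f_0$. On a principal subspace just one column of the matrix of the map varies, and it runs over $\mathbb F_p$. The determinant is a complex affine function of that column. It is therefore non-zero on the empty set, on the whole subspace, or on the complement of a complex hyperplane. The last set is connected and its convex hull is the whole subspace, so Gromov's theorem applies.
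\end{proof}

Let $F$ be a flat complex vector bundle, and let $a\in H^1(M;F)$ and $b\in H^1(M;\Lambda^2F^*)$ be represented by closed forms $\theta$ and $\beta$. The cyclic sum of $\beta(X)(\theta Y,\theta Z)$ is a closed $3$-form. Its class $b(a,a)\in H^3(M;\C)$ is a contracted cup product and depends only on $a$ and $b$.

\begin{tw}\label{T2}
Let $M$ be an oriented $2n$-manifold, $n\ge2$, with a closed $3$-form $H$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $\J_1^\HH$ is integrable for some horizontal distribution $\HH$.
\item[$(b)$] $T^\C M$ is isomorphic to a flat complex vector bundle $F$ such that $[H]=b(a,a)$ for some $a\in H^1(M;F)$, $b\in H^1(M;\Lambda^2F^*)$.
\end{enumerate}
In particular, for $H=0$, condition $(a)$ holds if and only if $T^\C M$ admits a flat connection.
\end{tw}

\begin{proof}
By Theorem~\ref{T1} and Lemma~\ref{tors}, $(a)$ means that there are a flat torsion-free connection $D$ on $T^\C M$ and a form $\beta$ with $d^D\beta=0$, $\Alt\beta=H$. The torsion of $D$ is $d^D\mathrm{Id}$. So $(b)$ follows with $F=(T^\C M,D)$, $a=[\mathrm{Id}]$, $b=[\beta]$.

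Assume $(b)$. By Lemma~\ref{hp} with $\mathbb A=0$, the class $a$ has a representative $\theta$ which is an isomorphism $T^\C M\to F$. Use it to identify the two bundles. The resulting connection $D$ on $T^\C M$ is flat, and it is torsion-free because $\theta$ is closed. If $\beta_0$ represents $b$, then $H=\Alt\beta_0+dB$ for a complex $2$-form $B$. The form $\beta=\beta_0+DB$ satisfies $d^D\beta=0$ and $\Alt\beta=H$.
\end{proof}

We shall use two standard facts about complex vector bundles on a complex of dimension $m$. Each stable class has a representative of rank $\lfloor m/2\rfloor$, and stably isomorphic bundles of equal rank at least $m/2$ are isomorphic. Moreover, if $m\le6$, the successive obstructions to stable triviality are $c_1$, $c_2$ and a class $u\in H^6(\,\cdot\,;\Z)$ with $2u=\pm c_3$ (cf. \cite{Pe}). So on an oriented manifold of dimension at most $6$, stable classes are determined by their Chern classes.

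\vspace{0.1cm}\noindent{\bf Examples.} Let $H=0$.

\noindent{\bf 1}. If $M$ is stably parallelizable, then $T^\C M$ is trivial and $(a)$ holds. This covers $S^{2n}$, which, being closed and simply connected, has no affine structure.

\noindent{\bf 2}. On a closed oriented $4$-manifold of signature $\sigma$ we have $c_1(T^\C M)=0$ and $c_2(T^\C M)[M]=-3\sigma$. So $T^\C M$ is trivial if $\sigma=0$, and by Chern--Weil theory it is not flat otherwise. Thus $(a)$ holds if and only if $\sigma=0$.

\vspace{0.1cm}
From now on $H=0$. We construct twistorial structures which need not come from horizontal distributions. Let $K$ be a compact Lie group, $\kk$ its complexified Lie algebra, and $F$ a complex representation of $K$ of dimension $2n$. Denote by $\Sigma\subset F\oplus\kk^*$ the algebraic set of points annihilated by some non-zero element of $\kk$.

\begin{prop}\label{dual}
Let $P_0$ be a principal $K$-bundle over a manifold $M_0$ with $\dim M_0<2\codim_\C\Sigma$. If $T^\C M$ is stably isomorphic to $g^*(P_0\times_KF)$ for some smooth map $g:M\to M_0$, then $\G$ has an integrable twistorial structure.
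\end{prop}

\begin{proof}
{\it Step 1: an equivariant coframe.} Put $P=g^*P_0$, $\mathbb F=P\times_K(F\oplus\kk^*)$ and $\mathbb A=P\times_K\kk$, and choose a connection form $\vartheta$ on $P$. By transversality, $P_0\times_K(F\oplus\kk^*)$ has a section avoiding $\Sigma$. Let $f_0$ be its pull-back. The map $\xi\mapsto\xi f_0$ is injective. As $\mathbb A\cong\mathbb A^*$, its cokernel is stably isomorphic to $P\times_KF$, and hence is isomorphic to $T^\C M$.

Apply Lemma~\ref{hp} with $\theta=0$, and regard the resulting section as an equivariant map $f=(v,\mu):P\to F\oplus\kk^*$. The differential of $f$ sends the horizontal lift of $X$ to $D_Xf$ and the fundamental field $\xi_P$ to $-\xi f$. Hence
$$
(dv,d\mu):T^\C P\to F\oplus\kk^*
$$
is an isomorphism at every point. For $u\in F$ and $\nu\in\kk^*$, let $\partial_u$ and $\partial_\nu$ be the complex vector fields sent to $(u,0)$ and $(0,\nu)$. For $w=u+\alpha\in F\oplus F^*$ put $\widehat w=\partial_u+d(\alpha\circ v)$. All brackets among the sections $\widehat w$ and $\partial_\nu$ vanish, and $\la\widehat w,\widehat w'\ra=\la w,w'\ra$, $\la\widehat w,\partial_\nu\ra=0$.

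\vspace{0.1cm}
{\it Step 2: an involutive subbundle.} Let $Z$ be the complex manifold of maximal isotropic subspaces of $F\oplus F^*$. The group $K$ acts freely on $N=P\times Z$ by $(x,\lambda)k=(xk,k^{-1}\lambda)$. Define a $K$-invariant maximal isotropic subbundle of $\T^\C N$ by
$$
\widehat L_{(x,\lambda)}=\{\widehat w:w\in\lambda\}\oplus\{\partial_\nu:\nu\in\kk^*\}\oplus T^{0,1}Z\oplus(T^*Z)^{1,0}.
$$
It is spanned locally by $\partial_\nu$, $\partial/\partial\bar z^s$, $dz^s$ and sections $\sum f_i\widehat w_i$ with $f_i$ holomorphic on $Z$. By (\ref{leib}), their brackets are zero or combinations of the $df_i$. So $\widehat L$ is involutive.

The complex $1$-form $\mu(\vartheta)$ on $P$ is $K$-invariant. Therefore $B=d(\mu(\vartheta))$ is closed and invariant, and $\imath_{\xi_P}B=-d\mu(\xi)$, where $d\mu(\xi)$ denotes the differential of the function $\mu(\xi)$. Put $e^B(Y+\eta)=Y+\eta+\imath_YB$. Then $L'=e^B\widehat L$ is again invariant, maximal isotropic and involutive.

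\vspace{0.1cm}
{\it Step 3: reduction.} Let $\OO\subset T^\C N$ be spanned by the fundamental fields $\xi_N$, $\xi\in\kk$. We have
\begin{equation}\label{pair}
2\la e^B\partial_\nu,\xi_N\ra=B(\partial_\nu,\xi_P)=\nu(\xi).
\end{equation}
Since $e^B\partial_\nu\in L'$, it follows that $L'\cap\OO=0$ and that $L'\cap\OO^\perp$ is a subbundle of rank $\dim N-\dim K$. The quotient $\OO^\perp/\OO$ is the pull-back of $\T^\C(N/K)$. So $L'\cap\OO^\perp$ projects isomorphically onto a maximal isotropic subbundle $L\subset\T^\C(N/K)$.

An invariant section of $\OO^\perp$ is the sum of an invariant vector field and a $1$-form pulled back from $N/K$. The bracket of two such sections is of the same kind and projects to the bracket of their projections. Hence $L$ is involutive.

\vspace{0.1cm}
{\it Step 4: identification with the twistor space.} Let $x\in P$ lie over $p\in M$ and let $w\in F\oplus F^*$. By (\ref{pair}) there is a unique $\nu(w)\in\kk^*$ such that
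$$
\widetilde w=e^B(\widehat w+\partial_{\nu(w)})\in\T_x^\C P
$$
is orthogonal to all $\xi_P$. Let $\Phi_x(w)\in\T_p^\C M$ be the projection of $\widetilde w$. The map $\Phi_x:F\oplus F^*\to\T_p^\C M$ is complex linear and preserves the metric, so it is an isomorphism. Also $\Phi_{xk}(k^{-1}w)=\Phi_x(w)$. Thus $(x,\lambda)\mapsto\Phi_x(\lambda)$ identifies $N/K$ with $\Q$, and maps each $\{x\}\times Z$ biholomorphically onto a fibre.

We check the hypotheses of Lemma~\ref{tw}. For $w\in\lambda$, the element $\widetilde w$ lies in $L'\cap\OO^\perp$ at $(x,\lambda)$. Its image in $L$ belongs to $\V^\perp_\C$ and is sent by $\pi_*$ to $\Phi_x(w)$. This gives the second hypothesis. Next, $T^{0,1}Z\subset L'\cap\OO^\perp$, so $\V^{0,1}\subset L$. Conversely, suppose that the image of $U\in T^\C Z$ lies in $L$. Then $U+\xi_N\in L'$ for some $\xi\in\kk$, that is,
$$
U+\xi_N+d\mu(\xi)\in\widehat L .
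$$
The $1$-form parts of elements of $\widehat L$ involve only $dv$ and forms on $Z$. Since $(dv,d\mu)$ is a coframe on $P$, we get $\xi=0$, and then $U\in T^{0,1}Z$. So $L\cap\V_\C=\V^{0,1}$. By Lemma~\ref{tw}, the restriction of $L$ to $\G\subset\Q$ defines a twistorial structure, which is integrable by Step 3.
\end{proof}

\begin{tw}\label{T3}
The twistor space of generalized complex structures of $M$ has an integrable twistorial structure in each of the following cases:
\begin{enumerate}
\item[$(i)$] $M$ is any manifold of dimension $2$, $4$ or $6$;
\item[$(ii)$] $M=M_0\times S$, where $M_0$ is any manifold of dimension $m\ge2$, $S$ is stably parallelizable, and $\dim M$ is even and at least $m^2+m$.
\end{enumerate}
Neither compactness nor orientability is assumed.
\end{tw}

\begin{proof}
Passing to the orientation cover as in Section 3, we may assume that $M$ is connected and oriented. Then $c_1(T^\C M)=0$. Dimension $2$ is covered by Theorem~\ref{T1}$(i)$.

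\vspace{0.1cm}
Let $\dim M=4$. We claim that $c_2(T^\C M)=-3c^2$ for some $c\in H^2(M;\Z)$. If $M$ is not compact, take $c=0$. Otherwise we need $c^2[M]=\sigma$. A definite intersection form is diagonal over $\Z$ by Donaldson's theorem \cite{Do}, and so is an odd indefinite unimodular form \cite{MH}. In these cases take the sum of the elements of a diagonal basis. An even indefinite unimodular form has even signature and contains a hyperbolic plane \cite{MH}, which represents all even integers. This proves the claim.

Let $K=U(1)$ act on $F=\C^4$ with weights $1,1,-2,0$. Let $P_0$ be the circle bundle over $M_0=M$ with Chern class $c$. The total Chern class of $P_0\times_KF$ is $(1+c)^2(1-2c)=1-3c^2$, so this bundle is stably isomorphic to $T^\C M$. The set $\Sigma$ is given by the vanishing of the first three coordinates. It has codimension $3$, and Proposition~\ref{dual} applies.

\vspace{0.1cm}
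Let $\dim M=6$. The class $c_3(T^\C M)$ is annihilated by $2$ and $H^6(M;\Z)$ is torsion-free, so $c_3=0$. Hence $Sq^2c_2=c_1c_2+c_3=0$ modulo $2$. By Steenrod's theorem \cite{St}, an integral class of degree $4$ on a $6$-complex is pulled back from the generator $\iota\in H^4(S^4;\Z)$ if and only if it is annihilated by $Sq^2$. Choose $g:M\to M_0=S^4$ with $g^*\iota=c_2(T^\C M)$.

Take $K=SU(2)\times SU(2)$ and $F=\C^2\otimes S^2\C^2$, the two factors of $K$ acting on the two factors of $F$. Let $P_0$ be given by $SU(2)$-bundles $E_1,E_2$ on $S^4$ with $c_2(E_1)=3\iota$ and $c_2(E_2)=-\iota$. Then
$$
c_2(E_1\otimes S^2E_2)=3c_2(E_1)+8c_2(E_2)=\iota ,
$$
so $g^*(P_0\times_KF)$ has the Chern classes of $T^\C M$. It remains to show that $\codim\Sigma\ge3$ in the $12$-dimensional space $F\oplus\kk^*$.

Let $0\ne\xi=(\xi_1,\xi_2)\in\kk$. If $\xi_2\neq0$, then $\xi_2$ has a cyclic vector in $S^2\C^2$. An element of $F\cong\mathrm{Hom}(S^2\C^2,\C^2)$ annihilated by $\xi$ is determined by its value on this vector, so the kernel of $\xi$ on $F$ has dimension at most $2$. If $\xi_2=0$, this kernel has dimension at most $3$. The kernel of $\xi$ on $\kk^*$ has dimension $2$ if both $\xi_i$ are non-zero, and $4$ otherwise. Consider the triples $([\xi],v,\mu)\in\mathbb P(\kk)\times F\times\kk^*$ with $\xi v=0$, $\xi\mu=0$. They form a set of dimension at most
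$$
5+2+2,\qquad 2+2+4,\qquad 2+3+4
$$
in the cases where both $\xi_i$ are non-zero, $\xi_1=0$, and $\xi_2=0$, respectively. Thus $\dim\Sigma\le9$, and Proposition~\ref{dual} applies.

\vspace{0.1cm}
For $(ii)$, put $r=\lfloor m/2\rfloor$. Choose bundles $E_1,E_2$ of rank $r$ on $M_0$ in the stable classes $-T^\C M_0$ and $T^\C M_0$. They define a principal bundle $P_0$ with group $K=U(r)\times U(r)$. Let $F$ be the sum of $2r$ copies of the standard representation of the first factor, $2r+1$ copies of that of the second, and a trivial representation. We can arrange $\dim F=\dim M$, because $r(4r+1)\le m^2+m$. The pull-back of $P_0\times_KF$ to $M$ is stably isomorphic to $T^\C M$. A point of $F$ includes an $r\times2r$ and an $r\times(2r+1)$ matrix, and no non-zero element of $\kk$ annihilates it if both have rank $r$. So $2\codim\Sigma\ge2(r+1)>m$, and Proposition~\ref{dual} applies once more.
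\end{proof}

\noindent{\bf Remarks.} {\bf 1}. For $n\ge2$, no twistorial structure is induced by a complex or a symplectic structure on $\G$. It preserves $\V$, so it does not map $T\G$ to $T^*\G$. If it preserved $T^*\G$, every $J\in\G$ would preserve $T^*M$, whereas $\dim(\ell\cap V_\C^*)\le1<n$ for generic $\ell\in G$.

\noindent{\bf 2}. Over a closed oriented $4$-manifold of non-zero signature, the structures of Theorem~\ref{T3} are not of the form $\J_1^\HH$, by Example 2. More generally, Theorem~\ref{T2} forces the rational Pontryagin classes of $M$ to vanish, while Theorem~\ref{T3}$(ii)$ shows that no Pontryagin class is an obstruction to integrable twistorial structures in all dimensions.

\noindent{\bf 3}. For horizontal distributions and $n\geq2$, Theorems~\ref{T1} and \ref{T2} are complete. For general twistorial structures, Proposition~\ref{dual} is only a sufficient condition. Existence over an arbitrary manifold of dimension at least $8$ remains open, as does the twisted analogue of Theorem~\ref{T3}.

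\end{document}
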